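\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\bf P}}
\def\E{{\bf E}}

\begin{document}

\centerline{\large\bf Increasing paths on $N$-ary trees: a short proof}

\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} Label the vertices of the $N$-ary tree
independently and uniformly, and count the paths of length $\alpha N$ from the root
whose labels increase. Chen found the growth rate of this number for $\alpha<e$, and
the decay rate of the probability that it is nonzero for $\alpha\ge e$. We give a
short, self-contained proof of this theorem. All three regimes follow from one pair of
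inequalities, valid for every degree and every generation. The same pair shows that
extinction occurs at generation $eN-\frac32\log N+O(1)$.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The model}

Let $T^{(N)}$ be the tree with root $\varnothing$ in which every vertex has $N$
children. We write $|\sigma|$ for the generation of a vertex $\sigma$, and
$\sigma_0=\varnothing,\sigma_1,\dots,\sigma_{|\sigma|}=\sigma$ for its ancestors. The
vertices carry independent labels $x_\sigma$, uniform on $[0,1]$, and $\P_x$ is the law
obtained by fixing $x_\varnothing=x$. We say that $\sigma$ is \emph{accessible} when
$x_{\sigma_0}<x_{\sigma_1}<\cdots<x_\sigma$, and we put
\[
Z_{N,k}:=\#\{\sigma:\ |\sigma|=k,\ \sigma\text{ is accessible}\}.
\]
This is the accessibility percolation of Nowak and Krug \cite{NK}. In its biological
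reading, labels are fitnesses of genotypes, and $Z_{N,k}$ counts the sequences of $k$
beneficial mutations. When $\alpha N$ denotes a generation, it is rounded down.

\subsection{Main results}

Roberts and Zhao \cite{RZ}, completing a result of \cite{NK}, showed that
$\P_0(Z_{N,\alpha N}\ge1)$ tends to $1$ for $\alpha<e$ and to $0$ for $\alpha\ge e$.
Our aim is to reprove the following refinement, due to Chen \cite[Theorem 1.1]{Chen}.

\begin{theorem}\label{thm:main}
For $\alpha>0$, set $\theta(\alpha):=\alpha(1-\log\alpha)$, and let $N\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha<e$, then $\frac1N\log Z_{N,\alpha N}\to\theta(\alpha)>0$,
$\P_0$-almost surely.
\item[(ii)] If $\alpha=e$, then $\P_0(Z_{N,\alpha N}\ge1)=N^{-3/2+o(1)}$.
\item[(iii)] If $\alpha>e$, then
$\frac1N\log\P_0(Z_{N,\alpha N}\ge1)\to\theta(\alpha)<0$.
\end{itemize}
\end{theorem}

\begin{remark}
The logarithm in (i) is missing from the statement in \cite{Chen}, but present in the
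proof given there. Part (i) holds however the trees $T^{(N)}$ are coupled. In (ii), our
upper and lower bounds differ by a factor $O((\log N)^4)$, compared with
$e^{O(\sqrt{\log N})}$ in \cite{Chen}.
\end{remark}

Chen also proved that survival to generation $eN-\beta\log N$ has limiting probability
$1$ for $\beta>3/2$ and $0$ for $\beta<3/2$, and has probability at least $N^{-o(1)}$
for $\beta=3/2$. A few more lines give these results in a sharper form. In the next two
statements, $k=k_N$ is a positive integer, written as
\begin{equation}\label{eq:z}
k=eN-\tfrac32\log N+z_N .
\end{equation}

\begin{theorem}\label{thm:window}
The probability $\P_0(Z_{N,k}\ge1)$ tends to $0$ if $z_N\to+\infty$, and to $1$ if
$z_N\to-\infty$.
\end{theorem}

\begin{proposition}\label{prop:window}
If $(z_N)$ is bounded, then $\P_0(Z_{N,k}\ge1)$ stays bounded away from $0$ and $1$ as
$N\to\infty$.
\end{proposition}

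The only earlier proof of Theorem \ref{thm:main} that we know is the original one. Its
main difficulty is to bound the probability that an increasing path stays above a
shifted line. This is done in \cite[Lemmas 2.2 and 2.3]{Chen} by two nested
decompositions and an induction on the shift. Here it follows from one inequality,
\eqref{eq:glue}, which says that two paths can be glued together. We then cut a path
at its lowest point to get an upper bound on survival, and cut two paths at their fork
to get a lower bound. Both bounds hold for all $N$ and $k$, so no moment has to be
estimated again in the different regimes. The intermediate stage of order $\log N$
generations, used in \cite[Section 4]{Chen}, is also no longer needed.

Several ingredients are borrowed. Lemma \ref{lem:exact} is Daniels' formula
\cite{Dan}; it is also in \cite{Chen}, and the case $h=1$ is in \cite{RZ}. Estimates
like Lemma \ref{lem:volume} are known; see Ford \cite[Lemma 11.1]{Ford}. Our proof of it
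is a one-ended version of the padding argument of Addario-Berry and Reed \cite{AR} and
Addario-Berry and Ford \cite[Section 4]{AF}. Counting paths above a line, and then
using the top of the tree to boost a probability, comes from \cite{RZ,Chen}. Keeping
track of the height of the fork in the second moment follows Roberts \cite{Rob}, who
treats branching Brownian motion. Splitting at a minimum and taking fractional powers
are standard devices (see \cite{HS} for the latter in branching random walks). We have
not seen them combined as in our upper bound, where they replace the curved barrier of
\cite{Rob}.

Martinsson \cite{Mar} identified the model with first-passage percolation. For the
Poisson-weighted infinite tree, the counterpart of Theorem \ref{thm:window} is proved
in \cite{AF}. Atamanchuk, Devroye and Lugosi \cite{ADL} obtain the first order $eN$ of
the extinction time through a branching random walk. None of the cited results is
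assumed below. We use only Stirling's formula, the Borel--Cantelli lemma, and the
inequalities of Markov and Paley--Zygmund.

Section \ref{s:basic} establishes the two bounds. Theorem \ref{thm:main} is deduced in
Section \ref{s:main}, and Theorem \ref{thm:window} and Proposition \ref{prop:window} in
Section \ref{s:window}.

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if
$A\lesssim B\lesssim A$. The constants $c_1,c_2>0$ are absolute as well.

\section{Basic estimates for increasing paths}\label{s:basic}

\subsection{Paths above a line}

For $n\ge1$ and $g,h\ge0$, let $V_n(g,h)$ be the volume of
\[
D_n(g,h):=\{y\in\mathbb R^n:\ g<y_1<\cdots<y_n\le n+h,\quad y_j\ge j\text{ for all }j\}.
\]
These are the increasing paths that start at height $g$ above the diagonal, never go
below it, and end at height at most $h$ above it. For $n=0$ and $g\le h$, the set
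$D_0(g,h)$ consists of the empty sequence and has volume $1$. For $g>h$, it is empty
and has volume $0$.

\begin{lemma}\label{lem:exact}
For $n\ge0$ and $h>0$, we have $V_n(0,h)=h(n+h)^{n-1}/n!$.
\end{lemma}

\begin{proof}
This is true for $n=0$. For $n\ge1$, write $y_n=n+u$. By induction,
\[
V_n(0,h)=\int_0^hV_{n-1}(0,u+1)\,du=\int_0^h\frac{(u+1)(n+u)^{n-2}}{(n-1)!}\,du
=\frac{h(n+h)^{n-1}}{n!}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:volume}
For all integers $n,g\ge0$ and $h\ge1$,
\[
V_n(g,h)\lesssim (g+1)^2\,h\,e^{h-g}\,\frac{e^n}{(n+1)^{3/2}}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exact} and Stirling's formula,
\begin{equation}\label{eq:stirling}
V_n(0,h)\asymp\frac h{n+h}\Big(1+\frac hn\Big)^n\frac{e^n}{\sqrt n},\qquad n\ge1.
\end{equation}
Together with $V_0(0,h)=1$, this settles the case $g=0$.

Let $g\ge1$ and $m:=g^2$. If $y\in D_m(0,g)$ and $y'\in D_n(g,h)$, then the sequence
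$(y_1,\dots,y_m,m+y'_1,\dots,m+y'_n)$ belongs to $D_{m+n}(0,h)$. Hence
\begin{equation}\label{eq:glue}
V_m(0,g)\,V_n(g,h)\le V_{m+n}(0,h).
\end{equation}
By the first case, $V_{m+n}(0,h)\lesssim he^{m+n+h}(n+1)^{-3/2}$. Since
$(1+1/g)^{g^2}\ge e^{g-1/2}$, \eqref{eq:stirling} gives
$V_m(0,g)\gtrsim e^{m+g}/g^2$. Dividing proves the lemma.
\end{proof}

\subsection{Two bounds for the accessible population}

All our results depend on the size of
\[
\mu_k(x):=\frac{N^k(1-x)^k}{(k+1)!}.
\]

\begin{proposition}\label{prop:key}
Let $N,k\ge1$, $x\in[0,1)$ and $s\in[\frac34,1)$, and write $\mu=\mu_k(x)$. Then
\begin{align}
\P_x(Z_{N,k}\ge\mu/2)&\ge c_1\min(1,\mu),\label{eq:lower}\\
\P_x(Z_{N,k}\ge1)&\le c_2\,(1-s)^{-4}\mu^s.\label{eq:upper}
\end{align}
\end{proposition}

Since $Z_{N,k}$ is an integer and $\mu>0$, \eqref{eq:lower} is also a lower bound for
$\P_x(Z_{N,k}\ge1)$.

\begin{proof}
Rescale the labels by setting
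\[
y_\sigma:=(k+1)\frac{x_\sigma-x}{1-x},\qquad \lambda:=\frac{N(1-x)}{k+1}.
\]
Then $y_\varnothing=0$. The other $y_\sigma$ are independent and at most $k+1$, and
they are uniform with density $\lambda/N$ on an interval containing $[0,k+1]$. So the
rescaled labels of $n$ distinct non-root vertices lie in a given translate of $D_n(g,h)$
with probability at most $N^{-n}M_n(g,h)$, where $M_n(g,h):=\lambda^nV_n(g,h)$.
Lemma \ref{lem:volume} reads
\begin{equation}\label{eq:M}
M_n(g,h)\lesssim(g+1)^2\,h\,e^{h-g}\,a_n,\qquad\text{where }
a_n:=\frac{(e\lambda)^n}{(n+1)^{3/2}}.
\end{equation}
Stirling's formula gives $a_k\asymp\mu$. Moreover,
\begin{equation}\label{eq:a}
\max_{0\le q\le k}a_q=\max(1,a_k),\qquad\quad
\sum_{q=0}^k(a_qa_{k-q})^r\lesssim a_k^r\quad\text{for }r\in[\tfrac34,1].
\end{equation}
The first relation holds because $\log a_q$ is convex in $q$ and $a_0=1$. The second
holds because $a_qa_{k-q}\le2^{3/2}a_k\,(1+\min(q,k-q))^{-3/2}$ and $3r/2\ge9/8$.

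\medskip\noindent\emph{Lower bound: cutting at the fork.}
Let $Y$ count the vertices $\sigma$ of generation $k$ with
$(y_{\sigma_1},\dots,y_{\sigma_k})\in D_k(0,1)$. They are accessible, so
$Y\le Z_{N,k}$. As $D_k(0,1)\subset[0,k+1]^k$, Lemma \ref{lem:exact} gives
$\E_x[Y]=\lambda^kV_k(0,1)=\mu$.

For $0\le q\le k$, at most $N^{q}N^{2(k-q)}$ ordered pairs $(\sigma,\sigma')$ of
generation $k$ have their last common ancestor in generation $q$. Suppose that $Y$
counts both members of such a pair, and let $h:=\lfloor y_{\sigma_q}-q\rfloor\ge0$. The
common part $(y_{\sigma_j})_{1\le j\le q}$ lies in $D_q(0,h+1)$. The branch
$(y_{\sigma_{q+j}}-q)_{1\le j\le k-q}$ lies in $D_{k-q}(h,1)$, and so does the
corresponding branch of $\sigma'$. These three pieces use disjoint sets of vertices.
Summing over the possible values of $h$, and using \eqref{eq:M} and \eqref{eq:a}, we get
\begin{align*}
\E_x[Y^2]&\le\sum_{q=0}^k\sum_{h\ge0}M_q(0,h+1)\,M_{k-q}(h,1)^2\\
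&\lesssim\sum_{q=0}^ka_qa_{k-q}^2\sum_{h\ge0}(h+1)^5e^{-h}
\ \lesssim\ \mu\max(1,\mu).
\end{align*}
The Paley--Zygmund inequality $\P_x(Y\ge\mu/2)\ge\mu^2/(4\E_x[Y^2])$ now gives
\eqref{eq:lower}.

\medskip\noindent\emph{Upper bound: cutting at the lowest point.}
If $a_k>1$, then $\mu\gtrsim1$ and \eqref{eq:upper} is trivial. So assume $a_k\le1$.
By \eqref{eq:a}, we then have $a_q\le1$, and hence $a_q\le a_q^s$, for $0\le q\le k$.

Let $\sigma$ be accessible with $|\sigma|=k$. Choose $q\in\{0,\dots,k\}$ minimizing
$y_{\sigma_q}-q$, and let $d:=\lceil q-y_{\sigma_q}\rceil$. Then $d\ge0$ because
$y_\varnothing=0$. Also $y_{\sigma_j}+d\ge j$ for all $j$, and $y_{\sigma_q}+d<q+1$.
Thus the vertex $\omega:=\sigma_q$ has two properties:
\begin{itemize}
\item[(A)] $(y_{\omega_j}+d)_{1\le j\le q}\in D_q(d,1)$;
\item[(B)] some $\tau$ with $|\tau|=k$ and $\tau_q=\omega$ satisfies
$(y_{\tau_{q+j}}+d-q)_{1\le j\le k-q}\in D_{k-q}(0,d+1)$.
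\end{itemize}
Now fix $q$, $d$ and a vertex $\omega$ of generation $q$. The events (A) and (B) involve
disjoint sets of labels, so they are independent. The probability of (A) is at most
$N^{-q}M_q(d,1)$. By a union bound, that of (B) is at most
\[
\min\big(1,M_{k-q}(0,d+1)\big)\le M_{k-q}(0,d+1)^s .
\]
Summing over $q$, $d$ and $\omega$, and using \eqref{eq:M} and \eqref{eq:a}, we get
\begin{align*}
\P_x(Z_{N,k}\ge1)&\le\sum_{q=0}^k\sum_{d\ge0}M_q(d,1)\,M_{k-q}(0,d+1)^s\\
&\lesssim\sum_{q=0}^k(a_qa_{k-q})^s\sum_{d\ge0}(d+1)^3e^{-(1-s)d}
\ \lesssim\ \frac{\mu^s}{(1-s)^4}.\qedhere
\end{align*}
\end{proof}

The $N$ children of the root provide independent attempts at the event in
\eqref{eq:lower}.

\begin{corollary}\label{cor:boost}
If $k\ge2$, $x\in(0,1)$ and $\mu_{k-1}(x)\ge1$, then
\[
\P_0\big(Z_{N,k}<\mu_{k-1}(x)/2\big)\le e^{-c_1Nx}.
\]
\end{corollary}

\begin{proof}
For a child $\omega$ of the root, let $W_\omega$ count its descendants $\sigma$ in
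generation $k$ with $x<x_{\sigma_2}<\cdots<x_\sigma$. They are all accessible if
$0<x_\omega\le x$. The variable $W_\omega$ is independent of $x_\omega$ and has the
$\P_x$-law of $Z_{N,k-1}$. By \eqref{eq:lower}, each of the $N$ independent events
$\{0<x_\omega\le x,\ W_\omega\ge\mu_{k-1}(x)/2\}$ has probability at least $c_1x$. They
all fail with probability at most $e^{-c_1Nx}$.
\end{proof}

\section{Asymptotics of $Z_{N,\alpha N}$: Proof of Theorem \ref{thm:main}}\label{s:main}

Let $k=\lfloor\alpha N\rfloor$. By Stirling's formula,
\begin{equation}\label{eq:mu}
\mu_k(x)\asymp k^{-3/2}\Big(\frac{eN(1-x)}k\Big)^k .
\end{equation}
In particular, for fixed $x\in[0,1)$, both $\frac1N\log\mu_k(x)$ and
$\frac1N\log\mu_{k-1}(x)$ converge to $\theta(\alpha)+\alpha\log(1-x)$.

\begin{proof}[Proof of (i)]
Fix $x\in(0,1)$ so small that $\theta(\alpha)+\alpha\log(1-x)>0$, and consider the
inequalities
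\[
\tfrac12\mu_{k-1}(x)\le Z_{N,k}\le N^2(k+1)\mu_k(0).
\]
For large $N$, the first fails with probability at most $e^{-c_1Nx}$, by
Corollary \ref{cor:boost}. The second fails with probability at most $N^{-2}$, because
$\E_0[Z_{N,k}]=N^k/k!=(k+1)\mu_k(0)$. By the Borel--Cantelli lemma, almost surely both
hold for all large $N$. Every limit point of $\frac1N\log Z_{N,k}$ then lies between
$\theta(\alpha)+\alpha\log(1-x)$ and $\theta(\alpha)$. Let $x\downarrow0$ along a
sequence.
\end{proof}

\begin{proof}[Proof of (iii)]
Here $\theta(\alpha)<0$. By Proposition \ref{prop:key} with $x=0$, every limit point of
$\frac1N\log\P_0(Z_{N,k}\ge1)$ lies between $\theta(\alpha)$ and $s\theta(\alpha)$. Let
$s\uparrow1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Here $\mu_k(0)\asymp N^{-3/2}$, by \eqref{eq:mu}. For $N\ge e^4$,
Proposition \ref{prop:key} with $x=0$ and $s=1-1/\log N$ gives
\[
N^{-3/2}\lesssim\P_0(Z_{N,eN}\ge1)\lesssim N^{-3/2}(\log N)^4.\qedhere
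\]
\end{proof}

\section{The window around $eN-\frac32\log N$}\label{s:window}

We prove Theorem \ref{thm:window} and Proposition \ref{prop:window}. Let $k$ be as in
\eqref{eq:z}. The event $\{Z_{N,k}\ge1\}$ decreases with $k$, so we may assume
$|z_N|\le\log N$. For large $N$ and $0\le t\le\log N$, \eqref{eq:mu} then gives
\begin{equation}\label{eq:window}
\mu_{k-1}(t/N)\asymp\mu_k(t/N)\asymp e^{-z_N-et}.
\end{equation}

\subsection{Extinction when $z_N\to+\infty$}

By \eqref{eq:window}, $\mu_k(0)\to0$. Hence \eqref{eq:upper} with $s=3/4$ shows that
$\P_0(Z_{N,k}\ge1)\to0$.

\subsection{Survival when $z_N\to-\infty$}

Take $t=|z_N|/3$. Since $e<3$, \eqref{eq:window} gives $\mu_{k-1}(t/N)\to\infty$. By
Corollary \ref{cor:boost}, $\P_0(Z_{N,k}=0)\le e^{-c_1|z_N|/3}$ for large $N$. This
tends to $0$, and Theorem \ref{thm:window} is proved.\qed

\subsection{Proof of Proposition \ref{prop:window}: bounded $z_N$}

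By \eqref{eq:window} and \eqref{eq:lower}, $\liminf_N\P_0(Z_{N,k}\ge1)>0$.

For the other direction, \eqref{eq:window} and \eqref{eq:upper} allow us to fix $t$ such
that $\P_{t/N}(Z_{N,k}=0)\ge1/2$ for large $N$. Let $p$ be the probability that a given
child of the root has a descendant $\sigma$ in generation $k$ with
$t/N<x_{\sigma_1}<\cdots<x_\sigma$. Then $(1-p)^N\ge1/2$, so $p\le1/N$. Under $\P_0$,
this child has an accessible descendant in generation $k$ with probability at most
$p+t/N$. Therefore
\[
\P_0(Z_{N,k}=0)\ge\Big(1-\frac{t+1}N\Big)^N\longrightarrow e^{-t-1}>0,
\]
which proves the proposition.\qed

\end{document}
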